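\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\uHom}{\mathcal H\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
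\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\length}{length}

\title[Minimality up to multiplicity]{Minimality up to multiplicity for non-commutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjecture that crepant categorical resolutions are minimal is known to be false. We study the version in which the other resolution may be replaced by a category glued from finitely many copies of it. We prove this version, against all resolutions, for the non-commutative crepant resolutions of Pfaffian varieties and for all small resolutions of Gorenstein varieties. For an arbitrary split non-commutative crepant resolution we show that the only obstruction is a divisibility condition on local Euler forms.
\end{abstract}
\maketitle

\section{Introduction}

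We work over an algebraically closed field $k$ of characteristic zero. The notation $\cD(-)$ stands for the bounded derived category of coherent sheaves on a scheme, or of finitely generated right modules over a noetherian ring. We fix a normal quasi-projective Gorenstein variety $Y$. When $Y$ is affine we put $R=k[Y]$.

\medskip

A non-commutative resolution of $R$ is an algebra $\Lambda=\End_R(M)$ of finite global dimension, with $M\neq0$ reflexive. It is \emph{crepant} (an NCCR) if it is a Cohen--Macaulay $R$-module \cite{VdB}. Bondal and Orlov \cite[\S5]{BO} and Kuznetsov \cite[Conj.\ 4.10]{Ku} conjectured that crepant resolutions are minimal, in the sense that their derived categories embed in every other resolution. In support of this, \v{S}penko and Van den Bergh embedded their NCCR of a Pfaffian variety \cite{SV1} in the Springer resolution \cite{SV2}. They later embedded NCCRs of reductive quotient singularities in the stacky Kirwan resolution \cite{SV3}. Both results concern one specific resolution and rely on its geometry.

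For arbitrary resolutions the conjecture fails. Hu and Schimpf \cite{HS} found a fourfold with a small crepant resolution which does not embed in a second categorical resolution. Zhang and Zhang \cite{ZZ} disproved the related conjecture on $K$-inequalities by means of a congruence for Euler forms.

In this paper we determine what remains true if one disregards multiplicities. The obstruction of \cite{HS} then disappears, and for split NCCRs congruences as in \cite{ZZ} are the only obstruction left.

\medskip

All categories and functors below are enhanced and linear over $Y$ (see \S\ref{prelim}). By a \emph{categorical resolution} of $Y$ we mean a category $\cB$ of one of the following two kinds.
\begin{enumerate}
\item[(a)] $\cB$ is an admissible subcategory of $\cD(Z)$ containing $\cO_Z$, where $p:Z\to Y$ is proper and birational and $Z$ is smooth. The main example is $\cB=\cD(Z)$.
\item[(b)] $Y$ is affine and $\cB=\cD(\Gamma)$ for a non-commutative resolution $\Gamma$ of $R$.
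\end{enumerate}
A \emph{tower over $\cB$} is a category obtained from copies of $\cB$ by finitely many gluings along $Y$-linear functors. Like the derived category of an iterated projective bundle, it has a $Y$-linear semi-orthogonal decomposition
\[
\langle\cB,\ldots,\cB\rangle .
\]
We write $\cA\preceq\cB$ if $\cA$ is equivalent, over $Y$, to an admissible subcategory of a tower over $\cB$.

\begin{theorem}[see \S\ref{skew}]\label{thmPf}
Let $Y$ be the variety of skew symmetric $n\times n$-matrices of rank $\le r$, with $n>r>0$, $r$ even and $n$ odd. Let $\Lambda$ be the NCCR of $k[Y]$ from \cite{SV1,SV2}. Then $\cD(\Lambda)\preceq\cB$ for every categorical resolution $\cB$ of $Y$.
\end{theorem}

This is a consequence of a general criterion. Assume that $Y$ is affine, let $y\in Y$ be a point, not necessarily closed, and let $\fp\subset R$ be its prime ideal. Let $\cC$ be a category in which every $\bigoplus_i\Ext^i(a,b)$ is finite over $R$. We call $a\in\cC$ \emph{finite at $y$} if $\End(a)_\fp$ has finite length. For two such objects put
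\[
\chi_y(a,b)=\sum_i(-1)^i\length_{R_\fp}\Ext^i(a,b)_\fp .
\]
Let $e_y(\cC)\ge0$ be the greatest common divisor of all these integers. Thus $e_y(\cC)=0$ means that $\chi_y$ vanishes. We abbreviate $e_y(\cD(\Lambda))$ to $e_y(\Lambda)$.

We say that $\Lambda$ is \emph{split} if for every $y$ the algebra $\Lambda_\fp/\operatorname{rad}\Lambda_\fp$ is a product of matrix algebras over the residue field $\kappa(y)$. This holds if $M$ is a sum of modules of rank one. We will see that it also holds in the situation of Theorem \ref{thmPf}, and for all NCCRs of isolated singularities.

\begin{theorem}[see \S\ref{euler}]\label{thmMain}
Let $\Lambda$ be a split NCCR of $R$ and let $\cB$ be a categorical resolution of $Y$. Then
\[
\cD(\Lambda)\preceq\cB\quad\Longleftrightarrow\quad e_y(\cB)\text{ divides }e_y(\Lambda)\text{ for all }y\in Y .
\]
\end{theorem}

For Pfaffian varieties $e_y(\Lambda)$ vanishes at all non-generic points, so the condition is empty. For isolated singularities it can often be verified without knowing anything about $\Lambda$.

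\begin{corollary}[see \S\ref{isolated}]\label{corIso}
Assume that $Y$ is affine with isolated singularities and let $\Lambda$ be any NCCR of $R$. Let $p:Z\to Y$ be a projective resolution which is an isomorphism over the smooth locus and which is not crepant over any singular point. Then $\cD(\Lambda)\preceq\cD(Z)$.
\end{corollary}

The method also applies to commutative crepant resolutions. We call a resolution $f:X\to Y$ \emph{small} if for all $i>0$ the locus where the fibers have dimension $i$ has codimension $>2i$.

\begin{theorem}[see \S\ref{small}]\label{thmSmall}
If $X\to Y$ is a small resolution then $\cD(X)\preceq\cB$ for every categorical resolution $\cB$ of $Y$.
\end{theorem}

In particular, of two small resolutions each embeds in a tower over the other. The resolution $X$ in \cite[Thm A]{HS} contracts a family of projective lines to a curve in a fourfold, so it is small. Hence the passage to a tower cannot be omitted from Theorem \ref{thmSmall}.

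\begin{remark}
We do not prove that $\cD(\Lambda)$ embeds in $\cD(Z)$ itself for every commutative resolution $Z$, not even for Pfaffian varieties. Our towers are non-commutative and are not birational to $Y$, and we give no bound on their length. We also do not know whether the divisibility in Theorem \ref{thmMain} always holds for $\cB=\cD(Z)$. For additive invariants a single copy of $\cB$ does suffice in Theorems \ref{thmPf} and \ref{thmSmall}; see Remark \ref{additive}.
\end{remark}

The proofs combine two facts. The first is that the endofunctors of $\cA$ which factor through a tower form a triangulated category, and that $\cA\preceq\cB$ as soon as this category contains the identity. This is a relative variant of an idea of Efimov \cite{Ef}, who treats categories over a field and exceptional collections. The second is that crepancy forces this triangulated category to be dense. Thomason's theorem \cite{Th} then reduces everything to a computation in a Grothendieck ring.

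The forms $\chi_y$ are $K$-theoretic versions of the intersection forms which control the decomposition theorem \cite{dCM,JMW}. Their vanishing for Pfaffian varieties is in line with P\u{a}durariu's comparison of non-commutative resolutions and intersection cohomology \cite{Pa}.

\section{Towers}

\subsection{Preliminaries}\label{prelim}
A \emph{category} is a small idempotent complete stable $\infty$-category with an action of $\Perf(Y)$, and functors are exact and $\Perf(Y)$-linear. See \cite{Pe} for this formalism. The functors $\cA\to\cC$ form a stable category $\Fun(\cA,\cC)$. Adjoints, when they exist, are again linear. We denote them by $F^L$ and $F^R$. Categories, functors and adjunctions may be restricted to open subsets of $Y$. A category is \emph{proper} if its relative Hom complexes $\uHom(a,b)$ lie in $\cD(Y)$.

We call a category \emph{geometric} if it is an admissible subcategory of $\cD(Z)$ with $Z$ smooth and proper over $Y$, or of $\cD(\Gamma)$ with $\Gamma$ a finite $R$-algebra of finite global dimension. Here smoothness of $Z$ is meant over $k$. Geometric categories are proper, and their opposites are geometric.

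If $\cA$ is geometric then every functor $\cA^{\op}\to\cD(Y)$ is representable. For $\cD(\Gamma)$ one evaluates at $\Gamma$, for $\cD(Z)$ this is \cite[Thm 1.1.3]{BNP}, and the property passes to admissible subcategories. Consequently \emph{every functor from a geometric category to a proper category has both adjoints}.

Put
\[
K(\cA)=K_0(\Fun(\cA,\cA)).
\]
This is a ring under composition. The endofunctors of $\cD(\Lambda)$ are the DG modules over $\Lambda^{\op}\otimes^L_R\Lambda$ whose total cohomology is finite over $R$. So $K(\cD(\Lambda))$ is the Grothendieck group of finitely generated $R$-central $\Lambda$-bimodules, with product given by $\otimes^L_\Lambda$. Likewise, by \cite[Thm 1.1.3]{BNP} the endofunctors of $\cD(X)$ are the bounded coherent complexes on the derived fiber product of $X$ with itself over $Y$. So $K(\cD(X))=G_0(X\times_YX)$, with product given by convolution.

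\medskip

The \emph{gluing} $\cC_1\times_H\cC_2$ along a functor $H:\cC_1\to\cC_2$ is the category of triples $c=(c_1,c_2,\phi)$ with $c_i\in\cC_i$ and $\phi:Hc_1\to c_2$ (compare \cite{KL,Or}). It has a semi-orthogonal decomposition $\langle\cC_1,\cC_2\rangle$, and there are exact triangles
\begin{equation}\label{glue}
\uHom(c,c')\to\uHom(c_1,c_1')\oplus\uHom(c_2,c_2')\to\uHom(Hc_1,c_2')\to
\end{equation}
in which the second map is $(f,g)\mapsto\phi'\circ Hf-g\circ\phi$. The \emph{towers} over $\cB$ form the smallest class of categories which contains $\cB$ and is closed under gluing.

In the rest of this section $\cA$ and $\cB$ are geometric and towers are taken over $\cB$.

\begin{lemma}\label{adj}
Towers are proper. Every functor from a tower to $\cA$ has a left adjoint.
\end{lemma}
\begin{proof}
Properness follows from \eqref{glue}. Assume that the second claim holds for $\cC_1$ and $\cC_2$. The two projections $\cC_1\times_H\cC_2\to\cC_i$ have the left adjoints $c_1\mapsto(c_1,Hc_1,\id)$ and $c_2\mapsto(0,c_2,0)$. The triangle
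\[
(0,c_2,0)\to(c_1,c_2,\phi)\to(c_1,0,0)\to
\]
shows that any $G:\cC_1\times_H\cC_2\to\cA$ is an extension of two functors which factor through these projections. Both have left adjoints. So $\uHom(a,G-)$ is an extension of corepresentable functors, and is therefore corepresentable.
\end{proof}

\subsection{Functors which factor through a tower}
Let $\cI\subset\Fun(\cA,\cA)$ be the full subcategory of functors isomorphic to a composition $\cA\to\cC\to\cA$ with $\cC$ a tower. Let $I\subset K(\cA)$ be the subgroup generated by their classes. It is a two-sided ideal.

\begin{proposition}\label{crit}
Assume that $\id_\cA$ is a direct summand of an object of $\cI$, and that $1\in I$. Then $\cA\preceq\cB$.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{cones}
$\cI$ is a triangulated subcategory of $\Fun(\cA,\cA)$.
\end{lemma}
\begin{proof}
Only closure under cones needs an argument. Let $F_i:\cA\to\cC_i$ and $G_i:\cC_i\to\cA$ be functors, with $\cC_1,\cC_2$ towers, and let $u:G_1F_1\to G_2F_2$ be a morphism. Put $H=G_2^LG_1$ and $\cC=\cC_1\times_H\cC_2$. By adjunction $u$ corresponds to a morphism $u^\flat:HF_1\to F_2$, and a map $\phi:Hc_1\to c_2$ corresponds to $\phi^\sharp:G_1c_1\to G_2c_2$. Define $F:\cA\to\cC$ and $G:\cC\to\cA$ by
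\[
F(a)=(F_1a,F_2a,u_a^\flat),\qquad G(c_1,c_2,\phi)=\cone(\phi^\sharp).
\]
Then $GF\cong\cone(u)$.
\end{proof}

The next lemma is modeled on Mather's mapping torus trick in topology.

\begin{lemma}\label{retract}
Let $F:\cA\to\cC$ and $G:\cC\to\cA$ be functors with $GF\cong\id_\cA$, and assume that $G$ has a left adjoint. Then there is a fully faithful functor $\cA\to\cC\times_H\cC$ for a suitable $H:\cC\to\cC$.
\end{lemma}
\begin{proof}
Fix an isomorphism $\alpha:\id_\cA\to GF$ and let $\theta:G^L\to F$ be its adjoint. Define $H$ as the pushout in $\Fun(\cC,\cC)$ of
\[
\id_\cC\longleftarrow G^LG\xrightarrow{\ \theta G\ }FG,
\]
where the left map is the counit. By means of $\alpha$ we identify $HF$ with the pushout of $F\xleftarrow{\theta}G^L\xrightarrow{\theta}F$. Let $\nabla:HF\to F$ be the codiagonal and put
\[
\tilde F(a)=(Fa,Fa,\nabla_a).
\]
We claim that $\tilde F$ is fully faithful.

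For $a,b\in\cA$ put $E=\Ext^*(Fa,Fb)$ and $E_0=\Ext^*(a,b)$. The map
\[
\rho:E\to E_0,\qquad\rho(f)=\alpha_b^{-1}\circ Gf\circ\alpha_a
\]
is a left inverse of $F:E_0\to E$. Under the isomorphism $\Ext^*(G^La,Fb)\cong E_0$, composition with $\theta_a$ corresponds to $\rho$. Since $\rho$ is surjective, the long exact sequence of the pushout gives
\[
\Ext^*(HFa,Fb)=\{(u,v)\in E\oplus E\mid\rho(u)=\rho(v)\}.
\]
In these terms $g\circ\nabla_a=(g,g)$ and $\nabla_b\circ Hf=(f,F\rho(f))$. So for the objects $\tilde Fa$ and $\tilde Fb$, the second map of \eqref{glue} induces
\[
E\oplus E\to\Ext^*(HFa,Fb),\qquad(f,g)\mapsto(f-g,\ F\rho(f)-g).
\]
This map is surjective, since $(u,v)$ is the image of $(u-v,-v)$. Hence $\Ext^*(\tilde Fa,\tilde Fb)$ is its kernel, which is $\{(Fh,Fh)\mid h\in E_0\}$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Let $\id_\cA$ be a summand of $T\in\cI$. Then any endofunctor $\Psi$ is a summand of $T\Psi\in\cI$. By Lemma \ref{cones}, $\cI$ is therefore a dense strictly full triangulated subcategory. According to \cite[Thm 2.1]{Th}, such a subcategory contains every object whose class lies in the image of its Grothendieck group. So $\id_\cA\in\cI$. Lemmas \ref{adj} and \ref{retract} now give a fully faithful functor from $\cA$ to a tower. It has both adjoints because $\cA$ is geometric and towers are proper.
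\end{proof}

\section{A splitting property of crepant resolutions}

In this section $\cA$ is either $\cD(\Lambda)$ for an NCCR $\Lambda=\End_R(M)$, or $\cD(X)$ for a crepant resolution $f:X\to Y$. We let $\cB$ be any categorical resolution. For $V\subset Y$ closed, let $K_V\subset K(\cA)$ be the ideal generated by the classes of functors which vanish over $Y\setminus V$. A class is called \emph{torsion} if it lies in $K_V$ for some $V\neq Y$.

\begin{proposition}\label{nil}
If every torsion class is nilpotent in $K(\cA)/I$ then $\cA\preceq\cB$.
\end{proposition}

\begin{lemma}\label{kernel}
There is a functor $\Phi:\cA\to\cB$ which is an equivalence over an open set $U\subset Y$ whose complement has codimension $\ge2$.
\end{lemma}
\begin{proof}
Since $Y$ is normal, we may choose $U$ such that the resolutions of singularities involved are isomorphisms over $U$ and the reflexive modules involved are locally free on $U$.

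In case (a) let $\pi:\cD(Z)\to\cB$ be the right adjoint of the inclusion. The objects in its kernel are killed by $Rp_*$, because $\cB$ contains $Lp^*\Perf(Y)$. So they vanish over $U$, and $\pi$ is an equivalence there. We compose $\pi$ with the functor whose kernel is $p^*M$, respectively $\cO_{X\times_YZ}$.

In case (b) write $\Gamma=\End_R(N)$. We use the kernel $\Hom_R(N,M)$, respectively $f^*N^\vee$. All these kernels are underived.
\end{proof}

The following trace argument is in the spirit of \cite{Ko}.

\begin{lemma}\label{splitting}
Let $\Phi$ be as in Lemma \ref{kernel} and put $T=\Phi^R\Phi$. The unit $\eta:\id_\cA\to T$ is a split monomorphism in $\Fun(\cA,\cA)$.
\end{lemma}
\begin{proof}
Write $(-)^\vee=R\uHom_Y(-,\cO_Y)$. Crepancy gives an isomorphism of bilinear functors on $\cA$
\[
\uHom(a,b)\cong\uHom(b,a)^\vee .
\]
For $X$ this is Grothendieck duality together with $f^!\cO_Y\cong\cO_X$. For $\Lambda$ it comes from the bimodule isomorphism $\Lambda\cong\Hom_R(\Lambda,R)=\RHom_R(\Lambda,R)$ defined by the trace form. It follows that
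\[
\uHom(T^Ra,b)\cong\uHom(b,T^Ra)^\vee\cong\uHom(Tb,a)^\vee\cong\uHom(a,Tb).
\]
So $T^R$ is also a left adjoint of $T$. Let $\epsilon:T^RT\to\id_\cA$ be the counit of this second adjunction. Let $\mu:T\to T^RT$ correspond to the multiplication $TT\to T$ of the monad $T$ under the first adjunction. Consider
\[
\delta:\id_\cA\xrightarrow{\eta}T\xrightarrow{\mu}T^RT\xrightarrow{\epsilon}\id_\cA .
\]
The endomorphism ring of $\id_\cA$ is the center of $\Lambda$, respectively $\Gamma(X,\cO_X)$. Thus $\delta$ is a regular function on $Y$. Over $U$ the functor $\Phi$ is an equivalence, so $\eta$, $\mu$ and $\epsilon$ are isomorphisms there. Hence $\delta$ has no zeros on $U$. As $Y\setminus U$ contains no divisor, $\delta$ is a unit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nil}]
We have $T\in\cI$, and $\id_\cA$ is a summand of $T$ by Lemma \ref{splitting}. The class $1-[T]=-[\cone(\eta)]$ is torsion, and it equals $1$ in $K(\cA)/I$. If it is nilpotent there then $1\in I$. Now apply Proposition \ref{crit}.
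\end{proof}

\section{The local Euler forms}\label{euler}

Here we prove Theorem \ref{thmMain}. One implication needs neither crepancy nor the Gorenstein hypothesis.

\begin{lemma}\label{necessary}
If $\cB$ is proper and $\cA\preceq\cB$ then $e_y(\cB)$ divides $e_y(\cA)$ for all $y$.
\end{lemma}
\begin{proof}
An object $a$ is finite at $y$ if and only if a power of $\fp$ kills $\id_a$ in $\End(a)_\fp$. So linear functors preserve this property. For objects $c,c'$ of a gluing which are finite at $y$, \eqref{glue} gives
\[
\chi_y(c,c')=\chi_y(c_1,c_1')+\chi_y(c_2,c_2')-\chi_y(Hc_1,c_2').
\]
By induction $e_y(\cB)$ divides all values of $\chi_y$ on any tower, and hence on any full subcategory of a tower.
\end{proof}

For example, the blowup of a point in $\mathbb A^2$ does not embed in a tower over $\cD(\mathbb A^2)$. The lemma also shows that the local counterexample \cite[Thm 2.1]{ZZ} persists for towers.

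\medskip

Now let $\cA=\cD(\Lambda)$ with $\Lambda$ a split NCCR. Fix a closed subset $V\subset Y$ and the generic point $y$ of one of its components, and put $\kappa=\kappa(y)$. All bimodules are $R$-central. Let $G_V$ be the Grothendieck group of finitely generated $\Lambda$-bimodules supported on $V$, and let $G_y$ be that of $\Lambda_\fp$-bimodules of finite length. These are rings without unit under the derived tensor product. We have multiplicative maps
\[
K(\cA)\xleftarrow{\ \iota\ }G_V\xrightarrow{\ \lambda\ }G_y .
\]
The image of $\iota$ is $K_V$. By the localization sequence, $\ker\lambda$ is generated by bimodules whose support lies in $V$ and does not contain $y$.

Let $L_1,\ldots,L_t$ be the simple left $\Lambda_\fp$-modules, so that the $L_i^*=\Hom_\kappa(L_i,\kappa)$ are the simple right modules. Since $\Lambda$ is split, the classes
\[
s_{ij}=[L_i\otimes_\kappa L_j^*]
\]
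form a basis of $G_y$.

\begin{lemma}\label{square}
$G_y\cdot G_y\subset e_y(\Lambda)\,G_y$.
\end{lemma}
\begin{proof}
The cohomology bimodules of $(L_i\otimes_\kappa L_j^*)\otimes^L_{\Lambda_\fp}(L_l\otimes_\kappa L_m^*)$ are
\[
L_i\otimes_\kappa\Tor_q^{\Lambda_\fp}(L_j^*,L_l)\otimes_\kappa L_m^* .
\]
The middle factor is Matlis dual to $\Ext^q_{\Lambda_\fp}(L_j^*,L_l^*)$. The $L_j^*$ are localizations of finitely generated $\Lambda/\fp\Lambda$-modules. Hence $s_{ij}s_{lm}$ is $s_{im}$ multiplied by a value of $\chi_y$ on $\cD(\Lambda)$.
\end{proof}

\begin{lemma}\label{reach}
$e_y(\cB)\,G_y\subset\lambda(\iota^{-1}(I))$.
\end{lemma}
\begin{proof}
We treat case (a), with $\pi:\cD(Z)\to\cB$ as before. In case (b) one replaces coherent sheaves by finitely generated $\Gamma$-modules and $\pi$ by the identity.

If $b\in\cB$ is finite at $y$ then its cohomology sheaves are killed by a power of $\fp$ over a neighborhood of $y$. Filtering them by the powers of $\fp$ and using $b=\pi b$, we see that $e_y(\cB)$ is the greatest common divisor of the numbers $\chi_y(\pi\cF',\pi\cF)$, where $\cF$ and $\cF'$ run through the coherent sheaves on $Z$ killed by $\fp$.

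Choose finitely generated left $\Lambda/\fp\Lambda$-modules $\tilde L_i$ which localize to $L_i$. The underived tensor product $\tilde L_i\otimes_R\cF$ is a coherent sheaf with an $R$-linear left action of $\Lambda$. It defines a functor
\[
F_{i,\cF}=\pi\bigl(-\otimes^L_\Lambda(\tilde L_i\otimes_R\cF)\bigr):\cD(\Lambda)\to\cB .
\]
The composition $(F_{j,\cF'})^RF_{i,\cF}$ belongs to $\cI$. It is given by the complex of bimodules
\[
\RHom\bigl(\pi(\tilde L_j\otimes_R\cF'),\,\pi(\tilde L_i\otimes_R\cF)\bigr),
\]
which is supported on the closure of $y$. After localizing at $\fp$, the sheaf $\tilde L_i\otimes_R\cF$ becomes $L_i\otimes_\kappa\cF_\fp$, and $\Lambda$ acts through the first factor. So the localized cohomology of our complex is
\[
L_i\otimes_\kappa\Ext^*(\pi\cF',\pi\cF)_\fp\otimes_\kappa L_j^* .
\]
Its class in $G_y$ is $\chi_y(\pi\cF',\pi\cF)\,s_{ij}$. Taking integral linear combinations finishes the proof.
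\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The condition is necessary by Lemma \ref{necessary}. Assume that it holds. We show by noetherian induction on $V$ that every element of $K_V$ is nilpotent modulo $I$. This is clear if $V=\emptyset$. Otherwise choose $y$ as above and let $x\in G_V$. By Lemmas \ref{square} and \ref{reach},
\[
\lambda(x^2)\in e_y(\Lambda)G_y\subset e_y(\cB)G_y\subset\lambda(\iota^{-1}(I)).
\]
So $x^2\in\iota^{-1}(I)+\ker\lambda$. Therefore $\iota(x)^2\in I+K_{V'}$ for some closed $V'\subsetneq V$, and $\iota(x)$ is nilpotent modulo $I$ by induction. The theorem now follows from Proposition \ref{nil}.
\end{proof}

At the generic point of $Y$ both numbers in Theorem \ref{thmMain} equal $1$, since both categories become $\cD(k(Y))$ there. So only the other points need to be checked.

\section{Skew symmetric matrices}\label{skew}

We recall the construction of $\Lambda$ from \cite{SV1,SV2}. Write $r=2s$ and $n=2(s+m)+1$ with $m\ge0$. For the sake of induction we allow $s=0$, in which case $Y$ is a point and $\Lambda=k$. In this section $V$ denotes a symplectic vector space of dimension $r$. Put $G=\Sp(V)$ and $X=V^n$. Then $R=k[X]^G$ is generated by the functions $y_{ij}=\langle v_i,v_j\rangle$.

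Let $B_{s,m}$ be the set of partitions with at most $s$ parts, all $\le m$. Let $V_\nu$ be the irreducible $G$-representation with highest weight $\nu$. Then
\[
M(\nu)=(V_\nu\otimes k[X])^G,\qquad M=\bigoplus_{\nu\in B_{s,m}}M(\nu),\qquad\Lambda=\End_R(M).
\]
Over the open set $Y_0\subset Y$ of matrices of rank $r$, the quotient map is a $G$-torsor $X_0\to Y_0$. Here $X_0$ consists of the tuples which span $V$, and its complement has codimension $\ge2$. It follows that
\begin{equation}\label{graded}
\Lambda=\Bigl(\End_k\Bigl(\bigoplus_{\nu\in B_{s,m}}V_\nu\Bigr)\otimes k[X]\Bigr)^G
\end{equation}
(see \cite[Lemma 4.1.3]{SV1}). In particular $\Lambda$ is $\mathbb N$-graded, and $\Lambda_0$ is a product of copies of $k$.

Theorem \ref{thmPf} follows from Theorem \ref{thmMain} and the case $B=\Spec k$ of the next result.

\begin{proposition}\label{vanish}
Let $B$ be a smooth affine variety. Then $k[B]\otimes\Lambda$ is split, and $e_y(k[B]\otimes\Lambda)=0$ for every non-generic point $y\in B\times Y$.
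\end{proposition}

We first consider the origin.

\begin{lemma}\label{independent}
The classes of the vector bundles $M(\nu)|_{Y_0}$, $\nu\in B_{s,m}$, are linearly independent in $K_0(Y_0)$.
\end{lemma}
\begin{proof}
Let $V'$ be a symplectic space of dimension $2m$. Put $\tilde G=\Sp(V\oplus V')$ and $L=\Sp(V)\times\Sp(V')$. Choose $w_1,\ldots,w_n$ spanning $V\oplus V'$. The map
\[
\tilde G\to X_0,\qquad g\mapsto(\mathrm{pr}_V(g^{-1}w_i))_i
\]
induces a map $\tilde G/L\to Y_0$. The pullback of $M(\nu)$ along it is the homogeneous bundle associated to the $L$-representation $V_\nu$. As $\tilde G$ is simply connected, \cite{Me} gives
\[
K_0(\tilde G/L)=\ZZ\otimes_{\operatorname{Rep}(\tilde G)}\operatorname{Rep}(L),
\]
where $\operatorname{Rep}$ denotes the representation ring. Let $t_1,\ldots,t_{s+m}$ be the standard characters of a maximal torus and put $u_i=t_i+t_i^{-1}-2$. The right-hand side is then the quotient of $\ZZ[u_1,\ldots,u_{s+m}]^{S_s\times S_m}$ by the ideal generated by the $S_{s+m}$-invariants without constant term. This is the cohomology ring of a Grassmannian, and the Schur polynomials $s_\nu(u_1,\ldots,u_s)$, $\nu\in B_{s,m}$, form a basis of it.

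These Schur polynomials span the symmetric polynomials in $u_1,\ldots,u_s$ of degree $\le m$ in each variable. So the space of such polynomials injects into $K_0(\tilde G/L)$. The coordinates of the weights of $V_\nu$ are at most $\nu_1\le m$ in absolute value. Hence this space contains the characters of the $V_\nu$, and these are linearly independent.
\end{proof}

\begin{lemma}\label{origin}
Assume $s>0$ and let $S$ be a simple $\Lambda_0$-module, viewed as a $\Lambda$-module. Then $[S]=0$ in $K_0(\Lambda)$.
\end{lemma}
\begin{proof}
The minimal graded projective resolution of $S$ is finite. So we may write $[S]=\sum a_\nu[\Hom_R(M,M(\nu))]$. On $Y_0$ the algebra $\Lambda$ is Morita equivalent to $\cO_{Y_0}$, and $S$ vanishes. Thus $\sum a_\nu[M(\nu)|_{Y_0}]=0$. By Lemma \ref{independent} all $a_\nu$ are zero.
\end{proof}

\begin{lemma}\label{slice}
Assume $s>0$ and let $Y',\Lambda'$ correspond to $(n-2,r-2)$. The open set $U=\{y_{12}\ne0\}\subset Y$ is isomorphic to $B'\times Y'$, where $B'=\mathbb G_m\times\mathbb A^{2n-4}$. Moreover $\Lambda|_U$ is Morita equivalent over $U$ to $k[B']\otimes\Lambda'$.
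\end{lemma}
\begin{proof}
Fix $e,f\in V$ with $\langle e,f\rangle=1$. Put $V'=\{e,f\}^\perp$, $G'=\Sp(V')$ and $X'=(V')^{n-2}$. The preimage of $U$ in $X$ maps equivariantly to $G/G'$ by $(v_i)_i\mapsto(v_1,v_2/y_{12})$. The fiber over $(e,f)$ consists of the tuples
\[
v_1=e,\qquad v_2=tf,\qquad v_i=a_ie+b_if+v_i'\quad(i\ge3)
\]
with $t\neq0$ and $v_i'\in V'$. So the preimage is $G\times^{G'}(B'\times X')$. It follows that $U\cong B'\times Y'$ and
\[
M(\nu)|_U\cong k[B']\otimes(V_\nu\otimes k[X'])^{G'}.
\]
By the bound on weights used above, every irreducible $G'$-constituent $V'_\mu$ of $V_\nu$ has $\mu_1\le\nu_1$. Conversely, for $\mu\in B_{s-1,m}$ the representation $V'_\mu$ occurs in $V_\mu$, as the submodule generated by a highest weight vector. So the constituents of $\bigoplus_{\nu\in B_{s,m}}V_\nu$ are exactly the $V'_\mu$ with $\mu\in B_{s-1,m}$. These are the representations which define $\Lambda'$.
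\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
We use induction on $s$. Both assertions are local and Morita invariant. If $y\notin B\times\{0\}$ then some $y_{ij}$ is invertible at $y$, and we conclude by Lemma \ref{slice} and induction.

Assume $y=(b,0)$. By \eqref{graded} the simple modules at $y$ are the $\kappa(b)\otimes_kS$, with $S$ a simple $\Lambda_0$-module. They are one-dimensional over $\kappa(y)=\kappa(b)$, which proves splitness at $y$. A projective resolution of $\kappa(b)\otimes_kS$ is obtained by tensoring the Koszul resolution of $\kappa(b)$ over $\cO_{B,b}$ with a projective resolution of $S$. If $b$ is not generic then the first factor has class zero. If $s>0$ then the second factor has class zero, by Lemma \ref{origin}. So unless $y$ is generic, every simple module has class zero in $K_0((k[B]\otimes\Lambda)_y)$. Then $\chi_y$ vanishes identically.
\end{proof}

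\section{Isolated singularities}\label{isolated}

Corollary \ref{corIso} rests on the following fact, which does not involve $\Lambda$.

\begin{proposition}\label{primitive}
Assume that $Y$ is affine with rational singularities. Let $y$ be a closed point and let $p:Z\to Y$ be a projective resolution which is an isomorphism over $Y\setminus\{y\}$. If $p$ is not crepant then $e_y(\cD(Z))=1$.
\end{proposition}
\begin{proof}
After shrinking $Y$ we may assume $\omega_Y\cong\cO_Y$. Rational Gorenstein singularities are canonical, so $\omega_Z\cong\cO_Z(D)$ for a non-zero effective divisor $D$ supported on $p^{-1}(y)$. By the negativity lemma \cite[Lemma 3.39]{KM}, $D$ is not $p$-nef. The relative cone theorem \cite[Thm 3.25]{KM} gives a projective birational morphism $g:Z\to Z_1$ over $Y$, with $Z_1$ normal, such that $g$ is not an isomorphism and $\omega_Z^{-1}$ is $g$-ample.

Choose a closed point $z\in Z_1$ whose fiber has positive dimension, and an affine neighborhood $Z_1^\circ$ of $z$. Put $Z^\circ=g^{-1}(Z_1^\circ)$. The ideal $\mathfrak a=\mathfrak m_z\cO_{Z^\circ}$ is generated by global sections. Let $c$ be its log canonical threshold. The multiplier ideal $\cJ=\cJ(\mathfrak a^c)$ defines a non-empty reduced subscheme $F\subset g^{-1}(z)$.

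We apply relative Kawamata--Viehweg--Nadel vanishing \cite[\S\S9.1, 9.4]{La}. The bigness hypothesis is automatic since $g$ is birational. For every $g$-nef line bundle $\mathcal L$ we get
\[
H^i(Z^\circ,\omega_Z\otimes\mathcal L)=H^i(Z^\circ,\omega_Z\otimes\mathcal L\otimes\cJ)=0\qquad(i>0).
\]
Take $\mathcal L=\omega_Z^{-1}$ and $\mathcal L=\cO_Z$. For $\mathcal N\in\{\cO_Z,\omega_Z\}$ we find that $H^i(F,\mathcal N|_F)=0$ for $i>0$, and that $H^0(Z^\circ,\mathcal N)\to H^0(F,\mathcal N|_F)$ is surjective.

Regular functions on $Z^\circ$ come from $Z_1^\circ$ and are constant on $F$. Thus $\chi(\cO_F)=1$. The fiber $g^{-1}(z)$ is connected and of positive dimension, so each of its closed points lies on a complete curve on which $\omega_Z$ has negative degree. Therefore every section of $\omega_Z$ on $Z^\circ$ vanishes on the reduced scheme $F$, and $\chi(\omega_Z|_F)=0$. Using the resolution $\cO_Z(-D)\to\cO_Z$ of $\cO_D$ we obtain
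\[
\chi_y(\cO_D,\cO_F)=\chi(\cO_F)-\chi(\omega_Z|_F)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corIso}]
At a smooth point $y$ the Cohen--Macaulay module $\Lambda_\fp$ is free, so $M_\fp$ is free by \cite[Thm 4.4]{AG}. Hence $\Lambda$ is split at $y$, and $e_y(\Lambda)=0$ unless $y$ is the generic point. A singular point $y$ has residue field $k$, so $\Lambda$ is split there too. By \cite{StV}, $Y$ has rational singularities. Proposition \ref{primitive}, applied to a neighborhood of $y$, gives $e_y(\cD(Z))=1$. Now use Theorem \ref{thmMain}.
\end{proof}

\begin{remark}
Let $Y$ and $\Lambda$ be as in Corollary \ref{corIso} and let $Z\to Y$ be an arbitrary resolution. Let $Z'$ be obtained from $Z$ by blowing up one point over each singular point $y$. Then $\cD(Z')$ has an exceptional object supported over $y$, so $e_y(\cD(Z'))=1$. The same proof gives $\cD(\Lambda)\preceq\cD(Z')$.
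\end{remark}

\section{Small resolutions}\label{small}

In this section $Y$ need not be affine. Put $d=\dim Y$ and let $X\to Y$ be a small resolution. It contracts no divisor, so it is crepant. For a scheme $S$ let $F_jG_0(S)$ be the subgroup generated by sheaves with support of dimension $\le j$. We write $F_j$ for $F_jG_0(X\times_YX)\subset K(\cD(X))$. The following lemma is standard.

\begin{lemma}\label{dimension}
$F_a\cdot F_b\subset F_{a+b-d}$.
\end{lemma}
\begin{proof}
The convolution of two classes is computed by taking their exterior product, restricting along the partial diagonal $\delta:X^3\to X^4$, and pushing forward. The first operation adds dimensions. The last one is proper on the supports and does not increase dimensions. So it suffices to show that $[L\delta^*\cO_W]\in F_{j-d}G_0(S)$ for a subvariety $W\subset X^4$ of dimension $j$, where $S=\delta^{-1}(W)$.

Let $q:N\to S$ be the restriction of the normal bundle of $\delta$, which has rank $d$. By deformation to the normal cone, $q^*[L\delta^*\cO_W]$ is the class of the normal cone of $S$ in $W$. It therefore lies in $F_jG_0(N)$. The map $q^*$ is bijective on $G_0$, and it is surjective on Chow groups in every dimension \cite[Prop.\ 1.9]{Fu}. The Chow groups surject onto the graded pieces of $F_\bullet$ \cite[Ex.\ 15.1.5]{Fu}. By induction on $j$ we get $q^*F_{j-d}G_0(S)=F_jG_0(N)$, which is what we need.
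\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSmall}]
Let $V\subsetneq Y$ be closed. Smallness implies $\dim(X\times_YV\times_YX)<d$. So every torsion class lies in $F_{d-1}$, and its $(d+1)$-st power vanishes by Lemma \ref{dimension}. We conclude by Proposition \ref{nil}.
\end{proof}

\begin{remark}\label{additive}
In Theorem \ref{thmSmall} the torsion classes are nilpotent in $K(\cA)$ itself. The same holds in Theorem \ref{thmPf}, by Proposition \ref{vanish}, Lemma \ref{square} and noetherian induction. So in both cases $[\Phi^R\Phi]$ is a unit of $K(\cA)$. It follows that $\Phi:\cA\to\cB$ induces a split injection on every additive invariant. This applies for instance to algebraic $K$-theory with integral coefficients and to Hochschild homology.
\end{remark}

\end{document}
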